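\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm*}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ddbar}{i\partial\bar\partial}

\title[Weak K\"ahler hyperbolicity: a short proof]{A short proof that weak K\"ahler hyperbolicity is birational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bei, Claudon, Diverio and Trapani that weak K\"ahler hyperbolicity descends along modifications. The descended form and its bounded primitive are given by an explicit formula, which replaces the classifying space argument of the original proof.
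\end{abstract}

\maketitle

\section{Introduction}

Blowing up a point destroys K\"ahler hyperbolicity in the sense of Gromov \cite{Gro91}, since it creates rational curves. For this reason J.~Koll\'ar asked for a variant of the notion which does not depend on the birational model, and suggested letting the K\"ahler form degenerate \cite[Open Problem 18.7]{Kol95}. Such a variant was proposed in \cite{BDET24}. Let us recall it.

Throughout, manifolds are connected and forms are real and smooth. A de Rham class on a compact manifold is \emph{hyperbolic} if the lift of a representative to the universal cover has a primitive which is bounded for a lifted Riemannian metric. By compactness, neither the representative nor the metric matters. A real $(1,1)$-class on a compact K\"ahler manifold $(X,\omega)$ is \emph{big} if it contains a $(1,1)$-current $T\ge\delta\omega$ for some $\delta>0$, and \emph{nef} if for every $\varepsilon>0$ it contains a $(1,1)$-form $\ge-\varepsilon\omega$.

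\begin{defn}[\cite{BDET24}]
Write $\W_X$ for the set of classes in $H^{1,1}(X,\R)$ that are big, nef and hyperbolic. When there is such a class, $X$ is called \emph{weakly K\"ahler hyperbolic}.
\end{defn}

This property passes from a manifold to its modifications \cite[Proposition 2.29]{BDET24}. The converse is the main result of Bei, Claudon, Diverio and Trapani, and the purpose of this note is to simplify its proof.

\begin{mainthm*}[\cite{BCDT24}]
Suppose that $Z$ and $X$ are compact K\"ahler manifolds and that $\mu\colon Z\to X$ is a modification. Then every $\alpha\in\W_Z$ satisfies $\mu_*\alpha\in\W_X$ and $\alpha=\mu^*\mu_*\alpha$. In particular, $X$ is weakly K\"ahler hyperbolic whenever $Z$ is.
\end{mainthm*}

Like the original one, our proof also covers generically finite maps which induce an isomorphism of fundamental groups, see Remark \ref{rem:genfin}.

As in \cite{BCDT24}, the main point is to write $\alpha$ as the pull-back of a hyperbolic class. There, one passes through the classifying space $BG$ of $G=\pi_1(X)$. One first identifies the aspherical $2$-classes with $H^2(BG,\R)$. One then invokes a theorem of Brunnbauer, Kotschick and Sch\"onlinner \cite[Theorem 2.4]{BKS24} (see also \cite[Theorem 5.1]{Ked09}), which uses de Rham theory on simplicial complexes to extend a bounded primitive cell by cell. The same route is followed in \cite{FWW24}. Hyperbolic classes have also been described in terms of group cohomology, in \cite{GK22} and in Claudon's appendix to \cite{BDT25}.

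We use none of this, and work only on the universal covers $\tilde Z$ and $\tilde X$. A bounded primitive on $\tilde Z$ differs from its translates by the differentials of uniformly Lipschitz functions $u_g$, $g\in G$. Unlike forms, functions are easily moved to $\tilde X$: one samples them along an orbit and interpolates with a partition of unity $(\chi_g)$. If $v_g$ are the resulting functions, then
$$
\xi=\sum_{g\in G}\chi_g\,dv_g
$$
is bounded, and $d\xi$ is the form we are looking for. So a single formula gives both the descended class and its hyperbolicity.

For bigness and nefness, \cite{BCDT24} quotes results of Boucksom \cite{Bou02} and P\u{a}un \cite{Pau98}. We prove in a few lines the cases that are needed. Apart from textbook facts, the Main Theorem then depends only on Demailly's regularization theorem, which already underlies P\u{a}un's result.

The answer to Koll\'ar's problem follows.

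\begin{cor}[{\cite[Corollary 1.2]{BCDT24}}]\label{cor:bir}
Among compact K\"ahler manifolds, weak K\"ahler hyperbolicity is a bimeromorphic invariant.
\end{cor}

\section{Tools}

We prove two independent descent statements, one for positivity and one for hyperbolicity.

\subsection{Descent of big and nef classes}

Denote by $\nu(T,x)$ the Lelong number at $x$ of a closed positive $(1,1)$-current $T$. It is upper semicontinuous in $x$, hence bounded on a compact manifold. We use Demailly's regularization theorem in the case where the set $\{\nu(T,\cdot)\ge c\}$, outside which the regularized currents are smooth, is empty.

\begin{thm}[{\cite[Main Theorem 1.1]{Dem92}}]\label{thm:dem}
For every compact K\"ahler manifold $(X,\omega)$ there is a constant $A>0$ with the following property. If $T$ is a closed positive $(1,1)$-current and $\nu(T,x)<c$ for all $x\in X$, then the class of $T$ contains a smooth $(1,1)$-form $\ge -Ac\,\omega$.
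\end{thm}

\begin{prop}\label{prop:pos}
Let $Z$ and $X$ be compact K\"ahler manifolds, $\mu\colon Z\to X$ a generically finite surjective holomorphic map, and $\beta\in H^2(X,\R)$. If $\mu^*\beta$ is a big and nef $(1,1)$-class, then so is $\beta$.
\end{prop}

\begin{proof}
Let $m$ be the degree of $\mu$. The operator $P=\frac1m\mu_*$ on currents preserves bidegree and positivity, commutes with $\partial$ and $\bar\partial$, and satisfies $P\mu^*=\mathrm{id}$ on forms. Fix K\"ahler forms with $\omega_Z\ge\mu^*\omega_X$. If $T\ge\delta\omega_Z$ is a $(1,1)$-current in $\mu^*\beta$, then $PT\ge\delta\omega_X$ is a $(1,1)$-current in $\beta$. So $\beta$ is of type $(1,1)$ and big.

Put $\Omega=P\omega_Z$ and fix $c>\sup_x\nu(\Omega,x)$. Choose $(1,1)$-forms $\theta\in\beta$ and $\theta'\in[\Omega]$, and $B>0$ with $\theta'\le B\omega_X$. Let $\varepsilon>0$. Since $\mu^*\beta$ is nef, the $\partial\bar\partial$-lemma gives $\varphi\in C^\infty(Z)$ with $\mu^*\theta+\varepsilon\omega_Z+\ddbar\varphi\ge0$. Applying $P$, we get
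$$
T_\varepsilon:=\theta+\varepsilon\Omega+\ddbar P\varphi\ge0 .
$$
The function $P\varphi$ is bounded, being almost everywhere the average of $\varphi$ over a fibre. Thus $T_\varepsilon$ and $\varepsilon\Omega$ have local plurisubharmonic potentials which differ by a bounded function, and therefore
$$
\nu(T_\varepsilon,x)=\varepsilon\,\nu(\Omega,x)<c\,\varepsilon\qquad\text{for all }x\in X.
$$
By Theorem \ref{thm:dem}, the class $\beta+\varepsilon[\Omega]$ contains a form $\ge-Ac\,\varepsilon\,\omega_X$. Subtracting $\varepsilon\theta'$, we find in $\beta$ a form $\ge-(Ac+B)\,\varepsilon\,\omega_X$. As $A$, $B$ and $c$ do not depend on $\varepsilon$, the class $\beta$ is nef.
\end{proof}

\begin{rem}
The proposition also follows from \cite[Proposition 4.12]{Bou02} and \cite[Th\'eor\`eme 1]{Pau98}. Deducing nefness from small Lelong numbers is a standard use of \cite{Dem92}; compare \cite[Proposition 3.2]{Bou04}.
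\end{rem}

\subsection{Descent of hyperbolic classes}

In this subsection $\mu\colon Z\to X$ is any smooth map of compact manifolds which induces an isomorphism of fundamental groups. Thus one group $G$ acts by deck transformations on both universal covers, and $\mu$ lifts to an equivariant map $\tilde\mu\colon\tilde Z\to\tilde X$. We give the covers lifted metrics and write $\|\cdot\|$ for the supremum norm. The group acts on functions and forms by $g\cdot\theta=(g^{-1})^*\theta$, and this action preserves $\|\cdot\|$.

Choose a compact set $K\subset\tilde X$ whose translates cover $\tilde X$, and a compactly supported smooth function $\psi\ge0$ which is positive on $K$. The functions $\chi_g=(g\cdot\psi)/\sum_{h\in G}h\cdot\psi$ are nonnegative, their supports form a locally finite family, and
\begin{equation}\label{eq:pu}
k\cdot\chi_g=\chi_{kg},\qquad \sum_{g\in G}\chi_g=1,\qquad \sum_{g\in G}d\chi_g=0 .
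\end{equation}
In particular, all sums below are locally finite. Fix $o\in\tilde Z$ and define a linear map
$$
S\colon C^\infty(\tilde Z)\to C^\infty(\tilde X),\qquad Su=\sum_{h\in G}u(ho)\,\chi_h .
$$

\begin{lem}\label{lem:S}
The map $S$ is $G$-equivariant, $S1=1$, and there is a constant $C$ such that $\|dSu\|\le C\|du\|$ for all $u$.
\end{lem}

\begin{proof}
By \eqref{eq:pu}, we have $S1=1$ and $S(k\cdot u)=\sum_h u(k^{-1}ho)\,\chi_h=k\cdot Su$, and also
$$
dSu=\sum_{h\in G}\bigl(u(ho)-u(o)\bigr)\,d\chi_h .
$$
Only finitely many of the $d\chi_h$ are nonzero on $K$, and $|u(ho)-u(o)|\le\operatorname{dist}(o,ho)\,\|du\|$. Hence $|dSu|\le C\|du\|$ on $K$, with $C$ independent of $u$. Applying this to the translates of $u$ gives the same bound on all translates of $K$.
\end{proof}

\begin{thm}\label{thm:hyp}
Every hyperbolic class $\alpha\in H^2(Z,\R)$ equals $\mu^*\beta$ for some hyperbolic class $\beta\in H^2(X,\R)$.
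\end{thm}

\begin{proof}
Let $\eta$ be a bounded $1$-form on $\tilde Z$ such that $d\eta$ is the lift of a representative of $\alpha$. Since $d\eta$ is invariant and $\tilde Z$ is simply connected, for each $g\in G$ we can choose a function $u_g$ with
$$
du_g=\eta-g\cdot\eta .
$$
Set $v_g=Su_g$ and
$$
\xi=\sum_{g\in G}\chi_g\,dv_g .
$$
Lemma \ref{lem:S} gives $\|dv_g\|\le2C\|\eta\|$ for all $g$, and so $\|\xi\|\le2C\|\eta\|$.

We claim that $d\xi$ is invariant. For $k,g\in G$ we have $k\cdot du_g=du_{kg}-du_k$. Integrating, and then applying $S$, we obtain
\begin{equation}\label{eq:shift}
k\cdot u_g=u_{kg}-u_k+c_{k,g},\qquad k\cdot v_g=v_{kg}-v_k+c_{k,g},
\end{equation}
with the \emph{same} constant $c_{k,g}$ in both identities. By \eqref{eq:pu} and \eqref{eq:shift},
$$
k\cdot d\xi=\sum_{g\in G}d\chi_{kg}\wedge(dv_{kg}-dv_k)=d\xi .
$$
Thus $d\xi$ is the lift of a closed form on $X$, whose class $\beta$ is hyperbolic.

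To compare $\mu^*\beta$ with $\alpha$, put $\rho_g=\tilde\mu^*\chi_g$ and $w_g=u_g-\tilde\mu^*v_g$, and consider the following $1$-form on $\tilde Z$:
$$
\sigma=\sum_{g\in G}\bigl(\rho_g\,(g\cdot\eta)-w_g\,d\rho_g\bigr)
=\eta-\sum_{g\in G}\bigl(\rho_g\,du_g+w_g\,d\rho_g\bigr).
$$
The $\rho_g$ also satisfy \eqref{eq:pu}, and $k\cdot w_g=w_{kg}-w_k$ because the constants in \eqref{eq:shift} cancel. Hence the first expression for $\sigma$ gives $k\cdot\sigma=\sigma+w_k\sum_g d\rho_{kg}=\sigma$, so that $\sigma$ is the lift of a form on $Z$. The second expression gives
$$
d\sigma=d\eta-\sum_{g\in G}d\rho_g\wedge d(u_g-w_g)=d\eta-\tilde\mu^*d\xi .
$$
Therefore $\alpha-\mu^*\beta=0$ in $H^2(Z,\R)$.
\end{proof}

\begin{rem}
The statement of Theorem \ref{thm:hyp} is known. It follows from \cite{BKS24} by the argument of \cite[Section 3]{BCDT24}, and is recorded in \cite[Corollary 3.2]{FWW24}. The devices combined in our proof also have a history. The functions $u_g$ are familiar in symplectic geometry \cite{ILM06,GK11}, and operators like $S$ are used in the study of rough isometries \cite{Kan86}. Assembling forms from cocycles with a partition of unity goes back to Weil \cite{Wei52}. In \cite[Lemma 2.10]{BCDT24} this is done, with the same cancellation $\sum d\chi_g=0$, to show that bounded classes are hyperbolic; that lemma serves there to construct examples.
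\end{rem}

\section{Proof of Main Theorem}

We first recall why $\mu$ induces an isomorphism of fundamental groups. Since $X$ is smooth, $\mu$ is biholomorphic over the complement $U$ of an analytic subset of complex codimension at least two. By general position, the first arrow in
$$
\pi_1(U)\simeq\pi_1\bigl(\mu^{-1}(U)\bigr)\longrightarrow\pi_1(Z)\longrightarrow\pi_1(X)
$$
is surjective and the composition is bijective. So both arrows are bijective.

Now let $\alpha\in\W_Z$. By Theorem \ref{thm:hyp}, we have $\alpha=\mu^*\beta$ with $\beta$ hyperbolic. By Proposition \ref{prop:pos}, $\beta$ is a big and nef $(1,1)$-class. Hence $\mu_*\alpha=\mu_*\mu^*\beta=\beta\in\W_X$. \qed

\begin{rem}\label{rem:genfin}
Theorem \ref{thm:hyp} and Proposition \ref{prop:pos} both apply to any generically finite surjective holomorphic map $\mu\colon Z\to X$ of compact K\"ahler manifolds which induces an isomorphism of fundamental groups. If $m$ is its degree, they show that every $\alpha\in\W_Z$ is the pull-back of $\frac1m\mu_*\alpha\in\W_X$. This is the extension given in \cite[Remark 3.1]{BCDT24}, which is the form of the theorem used for Corollaries 1.3 and 1.4 of that paper.
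\end{rem}

\section{Proof of Corollary \ref{cor:bir}}

The deduction is that of \cite{BCDT24}. Let $X$ and $Y$ be bimeromorphic compact K\"ahler manifolds. A resolution of the graph of a bimeromorphic map between them is a compact K\"ahler manifold $Z$ with modifications $p\colon Z\to X$ and $q\colon Z\to Y$. We have $p^*\W_X\subset\W_Z$ by \cite[Proposition 2.29]{BDET24}, and $q_*\W_Z\subset\W_Y$ by the Main Theorem. So $\W_X\neq\emptyset$ implies $\W_Y\ne\emptyset$, and the roles of $X$ and $Y$ are symmetric. \qed

\end{document}
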